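\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\centerline{\sc Kantorovich duality and a short proof of uniqueness}

\vskip .1in

\centerline{\sc for degenerate stationary Kolmogorov equations}

\vspace*{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short proof of the theorem of Bogachev, Shaposhnikov and Shatilovich on uniqueness of probability solutions to stationary Kolmogorov equations with degenerate Borel coefficients. One case of the theorem follows from Kantorovich duality and Taylor's formula. In the other case a direct computation shows that every solution in the class considered is a Dirac measure.

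\vspace*{0.2cm}

\section{Introduction}

This note gives a simple proof of the main result of Bogachev, Shaposhnikov and Shatilovich \cite[Theorem 2.1]{BSS}, a uniqueness criterion for the stationary Kolmogorov equation that assumes neither ellipticity nor continuity of the coefficients.

Let $b$ be a Borel vector field on $\R^d$, let $\Sigma$ be a Borel mapping from $\R^d$ to the $d\times d_1$ matrices, and put
$$
Lf=\tr\bigl(\Sigma\Sigma^tD^2f\bigr)+\langle b,\nabla f\rangle .
$$
Matrices carry the Hilbert--Schmidt inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We call a Borel probability measure $\mu$ a probability solution to $L^*\mu=0$ if $\|\Sigma\|^2$ and $|b|$ are locally $\mu$-integrable and
\begin{equation}\label{eq}
\int Lf\,d\mu=0
\end{equation}
for all $f\in C_0^\infty(\R^d)$. The general theory is presented in \cite{book}.

Two copies of the corresponding diffusion, driven by the same noise, have the formal generator
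$$
\LL\psi=\tr\bigl(\mathbb{S}\mathbb{S}^tD^2\psi\bigr)+\langle\mathbb{B},\nabla\psi\rangle,
$$
where
$$
\mathbb{S}(x,y)=\begin{pmatrix}\Sigma(x)\\ \Sigma(y)\end{pmatrix},\qquad
\mathbb{B}(x,y)=\begin{pmatrix}b(x)\\ b(y)\end{pmatrix}.
$$
Write $s=|x-y|^2/2$ and, as in \cite{BSS},
\begin{gather*}
q(x,y)=\langle x-y,b(x)-b(y)\rangle+\|\Sigma(x)-\Sigma(y)\|^2,\\
r(x,y)=\frac{|(\Sigma(x)-\Sigma(y))^t(x-y)|^2}{|x-y|^2},\qquad r(x,x)=0.
\end{gather*}
For a smooth function $H$ the chain rule gives
\begin{equation}\label{chain}
\LL H(s)=H'(s)\,q+2sH''(s)\,r .
\end{equation}
The theorem in question says that if $q$ has a constant strict sign off the diagonal, then at most one probability solution integrates $\|\Sigma(x)\|^2+|b(x)||x|$.

The proof in \cite{BSS}, which is the only one known to us, starts from two solutions $\mu$, $\nu$ and constructs a solution to $\LL^*\pi=0$ in the set $\Pi(\mu,\nu)$ of probability measures with marginals $\mu$ and $\nu$. It replaces $L$ by smooth nondegenerate operators and applies four results from \cite{book}: the existence of Lyapunov functions, the existence of stationary solutions, an a priori estimate, and a uniqueness theorem for nondegenerate equations. It then passes to the limit in the doubled equation. Our proof needs none of these results and solves no auxiliary Kolmogorov equation. Apart from basic measure theory, it uses only Kantorovich duality for a bounded Lipschitz cost.

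Let us explain the idea. For $q<0$ it suffices to find $\pi\in\Pi(\mu,\nu)$ with $\int\LL\psi\,d\pi\ge0$ for the single function $\psi=-e^{-s}$. A natural candidate is an optimal plan for the cost $\psi$. If $f$ and $g$ are the Kantorovich potentials, then $\psi(x,y)-f(x)-g(y)$ is minimal on the support of this plan. Were $f$ and $g$ smooth, we would have $\LL\psi(x,y)\ge Lf(x)+Lg(y)$ there, and the right-hand side would integrate to zero. Since they need not be smooth, we take instead the potentials for $\mu*\omega$ and $\nu*\omega$, where $\omega$ is a mollifier, and test the minimum by one step of the Euler scheme. Then only $f*\omega$ and $g*\omega$ are differentiated, and the operator $L$ stays unchanged. For $q>0$ even this is unnecessary: it is enough to integrate $q$ against $\mu\otimes\mu$.

The ingredients have a long history. Coupling operators such as $\LL$ are studied by Chen and Li \cite{CL}; for a treatment by partial differential equations see \cite{FP}. For rough coefficients, Li and Luo \cite{LiLuo} and Li and Mu \cite{LiMu} couple solutions through the superposition principle and stochastic equations. The closest precedent for our argument is the differentiation of transport costs by means of Kantorovich potentials. It is carried out in \cite{BGG} for additive noise, in \cite{AJK} for Euler schemes of smooth uniformly elliptic diffusions (with Alexandrov Hessians), and in \cite{ACJ} for jump processes. Natile, Peletier and Savar\'e \cite{NPS} combine Kantorovich duality with doubling of variables in the backward equation to treat monotone drifts. Lemaire, Pag\`es and Panloup \cite[Section 3.6]{LPP} relate the invariant measures of the doubled diffusion to a transport problem. What we add is a way to run the duality argument directly on measure solutions with merely integrable coefficients, together with the observation about $q>0$.

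The statements are collected in Section 2 and proved in Section 3. The main theorem is proved before, and independently of, the other two theorems of \cite{BSS}, which we also recover.

\section{Main results}

We work with the condition
\begin{equation}\label{I}
\int\bigl(\|\Sigma\|^2+|b|\bigr)\,d\mu<\infty .
\end{equation}
Since $b$ is locally integrable with respect to any solution, \eqref{I} follows from the integrability of $\|\Sigma(x)\|^2+|b(x)||x|$. Hence the next statement contains \cite[Theorem 2.1]{BSS}.

\begin{theorem}\label{th1}
Assume one of the following:

{\rm(i)} $q(x,y)<0$ whenever $x\ne y$;

{\rm(ii)} $q(x,y)>0$ whenever $x\ne y$.

\noindent
Then any two probability solutions to $L^*\mu=0$ satisfying \eqref{I} coincide. In case {\rm(ii)} such a solution is necessarily a Dirac measure.
\end{theorem}

\begin{example}\rm
The measure $\delta_{x_0}$ is a solution exactly when $b(x_0)=0$ and $\Sigma(x_0)=0$. Thus, if $b=0$ and the mapping $\Sigma$ is bounded and injective, as in \cite[Example~2.3]{BSS}, then a probability solution exists if and only if $\Sigma$ has a zero.

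Without \eqref{I} other solutions may occur in case (ii). For $d=1$, $\Sigma(x)=\sqrt2\,x$ and $b(x)=1-x$ we have $q=(x-y)^2$. The probability density $\varrho(x)=Cx^{-5/2}e^{-1/(2x)}$ on $(0,\infty)$, extended by zero, satisfies $(\Sigma^2\varrho)'=b\varrho$ and so gives a solution. It integrates $|b|$, but not $\Sigma^2$.
\end{example}

The next two statements are Theorems 2.5 and 2.8 of \cite{BSS}. They involve the weaker condition
\begin{equation}\label{W}
\int\Bigl(\frac{\|\Sigma(x)\|^2}{1+|x|^2}+\frac{|b(x)|}{1+|x|}\Bigr)\,\mu(dx)<\infty .
\end{equation}

\begin{theorem}\label{th2}
Let $\Lambda\ge0$ be a Borel function on $\R^d$ such that
$$
q(x,y)\le\bigl(\Lambda(x)+\Lambda(y)\bigr)|x-y|^2\quad\text{and}\quad q(x,y)<2r(x,y)
$$
whenever $x\ne y$. Then any two probability solutions that satisfy \eqref{W} and integrate $\Lambda$ coincide.
\end{theorem}

\begin{theorem}\label{th3}
If probability solutions $\mu$ and $\nu$ satisfy \eqref{W}, then $\Pi(\mu,\nu)$ contains a solution to $\LL^*\pi=0$.
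\end{theorem}

Our tool is the following inequality. As usual, $C_b^\infty$ denotes the bounded smooth functions with bounded derivatives of every order. Recall that $\Pi(\mu,\nu)$ is convex and, by Prokhorov's theorem, compact in the topology of weak convergence.

\begin{proposition}\label{key}
Let $\mu$ and $\nu$ be probability solutions satisfying \eqref{I}, and let $\psi\in C_b^\infty(\R^{2d})$. Then the functional $J_\psi(\pi)=\int\LL\psi\,d\pi$ is continuous on $\Pi(\mu,\nu)$, and
$$
\max_{\pi\in\Pi(\mu,\nu)}J_\psi(\pi)\ge0 .
$$
\end{proposition}

\section{Proofs of the main results}

We use three standard facts.

\smallskip

{\it Cutoff.} Under \eqref{I}, identity \eqref{eq} holds for all $f\in C_b^\infty(\R^d)$. Indeed, apply it to $f(x)\chi(x/n)$, where $\chi\in C_0^\infty(\R^d)$ equals $1$ near the origin, and use dominated convergence.

\smallskip

{\it Taylor's formula.} Let $\xi$, $\beta$ be random vectors in $\R^m$ and let $S$ be a random $m\times d_1$ matrix, with $\E(|\beta|+\|S\|^2)<\infty$. Let $G$ be a standard Gaussian vector in $\R^{d_1}$ independent of $(\xi,\beta,S)$. Then for $F\in C_b^\infty(\R^m)$
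\begin{multline}\label{taylor}
\frac{d}{dh}\Big|_{h=0+}\E F\bigl(\xi+h\beta+\sqrt{2h}\,SG\bigr)\\
=\E\bigl[\tr\bigl(SS^tD^2F(\xi)\bigr)+\langle\beta,\nabla F(\xi)\rangle\bigr].
\end{multline}
For nonrandom $\xi,\beta,S$ this is the second order expansion of $F$. In that case the difference quotient is bounded in absolute value by $C_F(|\beta|+\|S\|^2)$: deleting $h\beta$ changes $F$ by at most $C_Fh|\beta|$, and the remaining first order term has mean zero. The general case follows by conditioning and dominated convergence.

\smallskip

{\it Kantorovich duality} \cite[Theorem 5.10]{V}. If $\alpha$, $\alpha'$ are probability measures on $\R^d$ and $\psi$ is a bounded Lipschitz function on $\R^{2d}$, then there are $\kappa\in\Pi(\alpha,\alpha')$ and bounded continuous functions $f$, $g$ such that
\begin{equation}\label{dual}
\psi(u,v)\ge f(u)+g(v)\quad\text{for all $u,v$, with equality $\kappa$-a.e.}
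\end{equation}
(The potentials in \cite{V} are $\psi$-transforms of each other, so they inherit boundedness and the Lipschitz property from $\psi$.)

\begin{proof}[Proof of Proposition \ref{key}]
Approximate $b$ in $L^1(\mu+\nu)$ and $\Sigma$ in $L^2(\mu+\nu)$ by bounded continuous mappings. As the marginals are fixed, this approximates $\mathbb{B}$ and $\mathbb{S}\mathbb{S}^t$ in $L^1(\pi)$ uniformly in $\pi\in\Pi(\mu,\nu)$. So $J_\psi$ is a uniform limit of continuous functionals. Hence it is continuous and attains its maximum.

Let $\omega$ be a smooth probability density supported in $\{|z|\le\varepsilon\}$. Take $\kappa$, $f$, $g$ as in \eqref{dual} for the measures with densities $\mu*\omega$ and $\nu*\omega$, and let $(U,V)$ have law $\kappa$. Given $(U,V)=(u,v)$, draw $X$ and $Y$ independently from the laws
$$
\frac{\omega(u-x)\,\mu(dx)}{(\mu*\omega)(u)}\qquad\text{and}\qquad
\frac{\omega(v-y)\,\nu(dy)}{(\nu*\omega)(v)};
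$$
the denominators are almost surely positive. The pair $(X,U)$ has law $\omega(u-x)\,\mu(dx)\,du$. In other words, $X$ has law $\mu$, while $U-X$ has density $\omega$ and is independent of $X$. The same holds for $(Y,V)$ with $\nu$ in place of $\mu$.

Let $G$ be a standard Gaussian vector in $\R^{d_1}$ independent of $(X,Y,U,V)$. For $h\ge0$ put
$$
U_h=U+hb(X)+\sqrt{2h}\,\Sigma(X)G,\qquad
V_h=V+hb(Y)+\sqrt{2h}\,\Sigma(Y)G.
$$
By \eqref{dual},
\begin{equation}\label{step}
\E\psi(U_h,V_h)\ge\E f(U_h)+\E g(V_h),\quad\text{with equality at }h=0 .
\end{equation}
Since $U-X$ is independent of $(X,G)$, we may integrate it out:
$$
\E f(U_h)=\E\bar f\bigl(X+hb(X)+\sqrt{2h}\,\Sigma(X)G\bigr),
$$
where $\bar f(x)=\int f(x+z)\omega(z)\,dz$ belongs to $C_b^\infty(\R^d)$. By \eqref{taylor}, the right derivative of $\E f(U_h)$ at zero equals $\int L\bar f\,d\mu=0$. Likewise, that of $\E g(V_h)$ vanishes. Therefore the left-hand side of \eqref{step} has a nonnegative right derivative at zero. By \eqref{taylor} again, this means that
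$$
\E\Bigl[\tr\bigl((\mathbb{S}\mathbb{S}^t)(X,Y)\,D^2\psi(U,V)\bigr)
+\bigl\langle\mathbb{B}(X,Y),\nabla\psi(U,V)\bigr\rangle\Bigr]\ge0 .
$$
The mappings $\nabla\psi$ and $D^2\psi$ are Lipschitz, and $|U-X|\le\varepsilon$, $|V-Y|\le\varepsilon$. Replacing $(U,V)$ by $(X,Y)$, we get
$$
\max J_\psi\ge\E\,\LL\psi(X,Y)\ge-C_\psi\,\varepsilon\int\bigl(\|\Sigma\|^2+|b|\bigr)\,d(\mu+\nu).
$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mu$ and $\nu$ be probability solutions satisfying \eqref{I}.

(i) Take $\psi=-e^{-s}$. By \eqref{chain}, the function $\LL\psi=e^{-s}(q-2sr)$ is negative off the diagonal and zero on it. Proposition \ref{key} gives $\pi\in\Pi(\mu,\nu)$ with $\int\LL\psi\,d\pi\ge0$. Thus $\pi$ is concentrated on the diagonal, and its marginals $\mu$ and $\nu$ are equal.

(ii) Put $e_n(x,y)=e^{-s/n}$. Apply \eqref{eq} to $ne_n(\cdot,y)$ and integrate in $y$ against $\mu$:
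\begin{multline*}
\iint e_n\bigl(\langle x-y,b(x)\rangle+\|\Sigma(x)\|^2\bigr)\,\mu(dx)\mu(dy)\\
=\iint\frac{e_n}{n}\,\bigl|\Sigma(x)^t(x-y)\bigr|^2\,\mu(dx)\mu(dy).
\end{multline*}
Since $e_n\le1$ and $e_n|x-y|^2\le n$, all terms are integrable, and the right-hand side tends to zero by dominated convergence. Adding the same identity with $x$ and $y$ interchanged, we find that
$$
\iint e_n\bigl(q(x,y)+2\langle\Sigma(x),\Sigma(y)\rangle\bigr)\,\mu(dx)\mu(dy)\to0 .
$$
As $q\ge0$ and $e_n\uparrow1$, monotone and dominated convergence yield
$$
\iint q(x,y)\,\mu(dx)\mu(dy)=-2\,\Bigl\|\int\Sigma\,d\mu\Bigr\|^2\le0 .
$$
Hence $\mu\otimes\mu$ is concentrated on the diagonal, that is, $\mu$ is a Dirac measure. The same applies to the solution $(\mu+\nu)/2$, so $\mu=\nu$.
\end{proof}

This completes the proof of the main theorem. To obtain Theorem \ref{th3} from Proposition \ref{key}, we use a separation argument of the kind familiar from Strassen's work \cite{S}.

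\begin{proof}[Proof of Theorem \ref{th3}]
Assume first that $\mu$ and $\nu$ satisfy \eqref{I}. For any $\psi_1,\dots,\psi_k\in C_0^\infty(\R^{2d})$, the image of $\Pi(\mu,\nu)$ under $(J_{\psi_1},\dots,J_{\psi_k})$ is a compact convex set in $\R^k$. It contains the origin, since otherwise some linear combination $\psi$ of the $\psi_i$ would have $\max J_\psi<0$. So the closed sets $\{J_\psi=0\}$, $\psi\in C_0^\infty(\R^{2d})$, have the finite intersection property. By compactness they have a common point, which is the required solution.

The general case reduces to this one by the diffeomorphism $\Phi(x)=x/\sqrt{1+|x|^2}$ of $\R^d$ onto the open unit ball $B$. Define new coefficients on $B$ by
$$
\widetilde\Sigma\circ\Phi=(D\Phi)\Sigma,\qquad \widetilde b\circ\Phi=L\Phi,
$$
where $L$ acts componentwise, and extend them by zero. With $\Psi(x,y)=(\Phi(x),\Phi(y))$, the corresponding operators satisfy
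$$
(\widetilde Lf)\circ\Phi=L(f\circ\Phi),\qquad
(\widetilde{\LL}\psi)\circ\Psi=\LL(\psi\circ\Psi).
$$
For $j=1,2$, the derivatives of order $j$ of $\Phi(x)$ and of $\chi(x/n)$ are bounded by $C(1+|x|)^{-j}$, uniformly in $n\ge1$. Thus, by \eqref{W}, the images $\widetilde\mu$, $\widetilde\nu$ of $\mu$, $\nu$ under $\Phi$ satisfy \eqref{I} for the new coefficients. They are solutions for $\widetilde L$: apply \eqref{eq} to $f(\Phi(x))\chi(x/n)$ with $f\in C_0^\infty(\R^d)$ and use dominated convergence.

The first part now gives $\widetilde\pi\in\Pi(\widetilde\mu,\widetilde\nu)$ with $\widetilde{\LL}^*\widetilde\pi=0$. It is concentrated on $B\times B$, and its image $\pi$ under $\Psi^{-1}$ lies in $\Pi(\mu,\nu)$. Every function in $C_0^\infty(\R^{2d})$ has the form $\psi\circ\Psi$ with $\psi\in C_0^\infty(B\times B)$, whence $\LL^*\pi=0$.
\end{proof}

In the last proof the test function $\ln(1+s/\delta)$ is taken from \cite{BSS}, and the concave truncation is the usual one for Lyapunov functions (cf.\ \cite[Section 2.3]{book}).

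\begin{proof}[Proof of Theorem \ref{th2}]
For two solutions $\mu$, $\nu$ in the stated class, take $\pi$ from Theorem \ref{th3}. Let $w=\ln(1+|x|^2)+\ln(1+|y|^2)$, so that $\LL w\in L^1(\pi)$ by \eqref{W}. For $\delta>0$ put $W=\ln(1+s/\delta)+\delta w$. By \eqref{chain},
$$
\LL W=\frac{\delta q-s(2r-q)}{(\delta+s)^2}+\delta\,\LL w\le P_\delta-N_\delta,
$$
where
$$
P_\delta=\frac{2\delta s}{(\delta+s)^2}\bigl(\Lambda(x)+\Lambda(y)\bigr)+\delta|\LL w|,
\qquad N_\delta=\frac{s(2r-q)}{(\delta+s)^2}\ge0 .
$$
Choose a smooth concave function $\zeta$ with $\zeta'=1$ on $[0,1]$ and $\zeta'=0$ on $[2,\infty)$. Since $W\to\infty$ at infinity, $\zeta(W/n)$ differs by a constant from a function in $C_0^\infty(\R^{2d})$. As $\zeta''\le0$,
\begin{align*}
0=n\int\LL\bigl(\zeta(W/n)\bigr)\,d\pi&\le\int\zeta'(W/n)\,\LL W\,d\pi\\
&\le\int P_\delta\,d\pi-\int\zeta'(W/n)N_\delta\,d\pi .
\end{align*}
Letting $n\to\infty$ gives $\int N_\delta\,d\pi\le\int P_\delta\,d\pi$. As $\delta\to0$, the right-hand side tends to zero by dominated convergence, because $2\delta s/(\delta+s)^2\le1/2$. Off the diagonal, $N_\delta\to(2r-q)/s>0$. By Fatou's lemma $\pi$ is concentrated on the diagonal, so $\mu=\nu$.
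\end{proof}

\end{document}
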